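\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\del}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\nh}{\tfrac{n}{2}}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\abs}[1]{\left|#1 \right|}
\newcommand{\brak}[1]{\left\langle #1 \right\rangle}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\Lloc}{L^1_{\rm loc}}
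\newcommand{\ball}{\overline{B}(r_0)}

\begin{document}

\title[Weyl laws for resonances on hyperbolic space]{Weyl laws for the resonances of radial and non-radial potentials on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J50, 35P25; Secondary 47A40}

\begin{abstract}
We prove a Weyl law for the resonances of three classes of bounded potentials supported in a ball in $\bbH^{n+1}$. Borthwick and Crompton obtained this law for potentials that are radial and vanish to finite order at the edge of the support. We first show that it holds for every radial potential, real or complex, with no condition at the edge. We then show that radial symmetry is not needed if the potential vanishes to finite order with a real, continuous, nowhere zero leading coefficient. Finally, for any potential that is positive near the edge of the ball, the law holds for all coupling constants outside a set of Hausdorff dimension zero. The same results hold in Euclidean space of odd dimension $d\ge3$.
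\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro.sec}

This paper concerns the number of resonances of $\Delta+V$, where $\Delta\ge0$ is the Laplacian on $\bbH^{n+1}$, $n\ge1$, and $V$ is a bounded complex-valued function supported in a closed ball $\ball$. We use geodesic polar coordinates $(r,\omega)\in\bbR_+\times S^n$ about the center of the ball. The resolvent $R_V(s):=(\Delta+V-s(n-s))^{-1}$ continues meromorphically to $s\in\bbC$. Its poles, repeated according to multiplicity, form the resonance set $\calR_V$, and we put
\[
N_V(t):=\#\left\{s\in\calR_V:\ \abs{s-\nh}\le t\right\},\qquad
\tN_V(a):=(n+1)\int_0^a\frac{N_V(t)-N_V(0)}{t}\,dt.
\]

Building on Borthwick \cite{B}, Borthwick and Crompton \cite[Thm.~1.1]{BC} proved the upper bound $\tN_V(a)\le A_n(r_0)a^{n+1}+O(a^n\log a)$. The constant is
\[
A_n(r_0):=A_n^{(0)}+\frac{n+1}{2\pi}\int_{-\frac\pi2}^{\frac\pi2}h_{r_0}(\theta)\,d\theta,
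\qquad
h_{r_0}(\theta):=\frac{2}{\Gamma(n)}\int_0^\infty\frac{[H(te^{i\theta},r_0)]_+}{t^{n+2}}\,dt,
\]
where $A_n^{(0)}$ equals $2/(n+1)!$ for odd $n$ and $0$ for even $n$, and
\[
\begin{split}
H(\alpha,r)&:=\re\left[2\alpha\log\Bigl(\alpha\cosh r+\sqrt{1+\alpha^2\sinh^2r}\Bigr)-\alpha\log(\alpha^2-1)\right]\\
&\qquad+\log\abs{\frac{\cosh r-\sqrt{1+\alpha^2\sinh^2r}}{\cosh r+\sqrt{1+\alpha^2\sinh^2r}}}.
\end{split}
\]
Their main theorem \cite[Thm.~1.2]{BC} is the Weyl law
\begin{equation}\label{weyl}
N_V(t)\sim A_n(r_0)\,t^{n+1},
\end{equation}
under two hypotheses. The potential must be radial, and it must be continuous near $r_0$ with $V(r)\sim\kappa(r_0-r)^\beta$ for some $\kappa\ne0$ and $\beta\ge0$. The second hypothesis excludes every smooth potential. For smooth real potentials, existence results and lower bounds were later given by Borthwick-Wang \cite{BW}.

The Euclidean theory has similar restrictions. On the line, Zworski \cite{Z87} proved a Weyl law that depends only on the convex hull of the support. In odd dimensions $d\ge3$ the law is known for radial potentials with a jump at the edge, by Zworski \cite{Z89} and Stefanov \cite{St}, with a remainder estimate due to Dinh-Vu \cite{DV}. Beyond the radial case there are results for generic members of holomorphic families that contain a potential already known to obey the law; see Christiansen \cite{C12}, Dinh-Vu \cite{DV}, Dinh-Nguy\^en \cite{DN}, and the recent work of Cunningham \cite{Cu}, which covers even dimensions. Sj\"ostrand \cite{Sj} proved a semiclassical Weyl law for randomly perturbed potentials.

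Our main result removes the hypothesis at the edge completely. As on the line, only the extent of the support matters.

\begin{theorem}\label{radial.thm}
Let $V\in L^\infty_{\rm cpt}(\bbH^{n+1},\bbC)$ be any non-zero radial potential, and let $r_0$ be the smallest radius such that $V=0$ almost everywhere outside $\ball$. Then
\[
N_V(t)\sim A_n(r_0)\,t^{n+1}.
\]
\end{theorem}

Alternatively, one can keep the finite order of vanishing and remove the symmetry.

\begin{theorem}\label{nonradial.thm}
Let $V\in L^\infty(\bbH^{n+1},\bbC)$ be supported in $\ball$. Suppose that for some $\beta\ge0$,
\[
(r_0-r)^{-\beta}\,V(r,\omega)\to\kappa(\omega)\quad\text{as }r\uparrow r_0,
\]
uniformly on $S^n$, where $\kappa$ is continuous, real and nowhere zero. Then \eqref{weyl} holds.

More generally, \eqref{weyl} holds if $\kappa=e^\phi$ with $\phi\in C(S^n,\bbC)$, provided that the averages of $\phi$ over great circles form a set with empty interior in $\bbC$.
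\end{theorem}

The two hypotheses of \cite{BC} cannot both be dropped outright. For $V=\omega_1+i\omega_2$ on $\ball$ one has $N_V(t)=A_n^{(0)}t^{n+1}+o(t^{n+1})$, by a mechanism due to Christiansen \cite{C06} and Autin \cite{Au} that we recall in \S\ref{potsc.sec}. When $n=1$, Theorem~\ref{nonradial.thm} covers every continuous nowhere zero $\kappa$ of winding number zero, and this example shows that the condition on the winding number cannot be omitted. Under a sign condition, however, we can drop both hypotheses for nearly all values of a coupling constant.

\begin{theorem}\label{coupling.thm}
Let $V\in L^\infty(\bbH^{n+1},\bbC)$ be supported in $\ball$, with $\re V>0$ almost everywhere in some shell $\{r_1<r<r_0\}$. Then
\[
N_{gV}(t)\sim A_n(r_0)\,t^{n+1}
\]
for all $g\in\bbC$ outside a set of Hausdorff dimension zero. In particular this holds for almost every real $g$.
\end{theorem}

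This applies, for instance, to any smooth function that is positive in the open ball and zero outside. No member of the family $gV$ is assumed to obey the law. We do not know whether the exceptional set can contain a point other than $g=0$, and the case of a general real potential remains open. For all of the potentials above, \cite[Thm.~7.3]{BC} converts \eqref{weyl} into asymptotics for the number of resonances in sectors.

The proofs give lower bounds for the relative scattering determinant. For Theorem~\ref{radial.thm} no asymptotic formula for the scattering matrix elements is available. We make the angular momentum complex, following Regge \cite{Re}, and regard a difference of Weyl-Titchmarsh functions as a bounded holomorphic function of angular momentum and energy together. At fixed energy it cannot decay exponentially, by the local Borg-Marchenko theorem \cite{Si,Be}. (For related ideas in inverse scattering see Daud\'e-Nicoleau \cite{DaN}.) The maximum principle in two variables carries this information to high energy. For Theorem~\ref{nonradial.thm} we reduce the problem to the invertibility of a $q$-difference operator on the sphere, which we treat by a variant of Weinstein's averaging method \cite{We}. Theorem~\ref{coupling.thm} starts from a positivity estimate on the real axis. Plurisubharmonic functions of a parameter were introduced into resonance counting by Christiansen \cite{C05}, and rescaled subharmonic functions are used in \cite{DN}.

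In \S\ref{potsc.sec} we collect the facts that we need about the scattering determinant, and in \S\ref{count.sec} we turn them into a criterion for \eqref{weyl}. Estimates for the separated equation are proved in \S\ref{model.sec}. The three theorems are proved in \S\ref{radial.sec}, \S\ref{nonradial.sec} and \S\ref{coupling.sec}, which are independent of each other. Appendix~\ref{euclid.sec} gives the changes needed in Euclidean space.

\section{Potential scattering in $\bbH^{n+1}$}\label{potsc.sec}

\subsection{The scattering determinant}
We write $s=\nh+z$ and let $\chi$ be the characteristic function of $\ball$. Guillarmou's estimate \cite[Prop.~3.2]{Gu} gives
\begin{equation}\label{R0.est}
\norm{\chi R_0(\nh+z)\chi}\le C\abs{z}^{-1}\quad\text{for }\re z\ge0,\ \abs z\ge1.
\end{equation}
For $\re z\ge0$ and $\abs z$ large we may therefore define operators on $L^2(\ball)$ by
\[
T(z):=\bigl(1+VR_0(\nh+z)\chi\bigr)^{-1}V,\qquad
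K(z):=\chi\bigl[R_0(\nh-z)-R_0(\nh+z)\bigr]\chi,
\]
and $\norm{T(z)}\le 2\norm V_\infty$. In terms of the Poisson operator, $K(z)=2z\chi E_0(\nh-z)E_0(\nh+z)^t\chi$. The explicit Poisson kernel \cite[\S3.1]{BC} and \eqref{R0.est} show that for $\abs{\im z}\ge1$,
\begin{equation}\label{K.est}
\norm{K(z)}\le e^{C\abs z},\qquad\text{and}\qquad \norm{K(z)}\le C\abs z^{-1}\ \text{ if }\re z=0.
\end{equation}

Let $S_V(s)$ be the scattering matrix and $\tau(z):=\det S_V(\nh+z)S_0(\nh+z)^{-1}$. We use the following results of \cite{BC}, numbered as in the arXiv version. They hold for every bounded complex $V$ supported in $\ball$. By \cite[(1.1) and \S2.2]{BC}, the function $\tau$ is meromorphic, satisfies $\tau(z)\tau(-z)=1$, and has $O(t^{n+1})$ zeros and poles in $\abs z\le t$. By \cite[Prop.~3.2]{BC},
\begin{equation}\label{count}
\tN_V(a)=A_n^{(0)}a^{n+1}+\frac{n+1}{2\pi}\int_{-\frac\pi2}^{\frac\pi2}\log\abs{\tau(ae^{i\theta})}\,d\theta+O(a^n).
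\end{equation}
By \cite[Prop.~3.5]{BC}, for $\abs\theta\le\frac\pi2$ and $\dist(ae^{i\theta},\bbZ+\frac12)\ge\frac14$,
\begin{equation}\label{tau.upper}
\log\abs{\tau(ae^{i\theta})}\le h_{r_0}(\theta)a^{n+1}+O(a^n\log a).
\end{equation}
Finally, \cite[Lemma~3.3]{BC} and cyclicity of the determinant give
\begin{equation}\label{tau.TK}
\tau(z)=\det\bigl(1+T(z)K(z)\bigr)\quad\text{for $\re z\ge0$ and $\abs z$ large}.
\end{equation}

Formula \eqref{tau.TK} explains the example $V=(\omega_1+i\omega_2)\chi$. The operator $K$ preserves angular momentum in the $(\omega_1,\omega_2)$-plane, while each term in the Neumann series for $T$ raises it. Hence $\tr(TK)^j=0$ for all $j\ge1$, and $\tau\equiv1$.

\subsection{Separation of variables}
Let $\Pi_l$ be the projection of $L^2(S^n)$ onto the spherical harmonics of degree $l$. Whenever $k$ and $l$ occur together, $k=l+\frac{n-1}2$. The rank of $\Pi_l$ is $\mu_n(l)\sim2k^{n-1}/\Gamma(n)$. We introduce a coordinate $x\in[0,\infty)$ on the ball by
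\[
\tanh\tfrac r2=e^{-x-x_0},\qquad x_0:=-\log\tanh\tfrac{r_0}2,\qquad \rho(x):=\sinh^2r=\frac1{\sinh^{2}(x+x_0)}.
\]
The edge is at $x=0$. The weight $\rho$ decreases exponentially, and $\abs{\rho'}\le C\rho$. Multiplication by $(\sinh r)^{(n-1)/2}$ identifies $L^2(\ball)$ with $L^2(\rho\,dx\,d\omega)$, and we use this identification throughout. For radial $V$, the equation $(\Delta+V-s(n-s))u=0$ in degree $l$ becomes
\begin{equation}\label{ode}
y''=\bigl[k^2+(z^2-\tfrac14+V)\rho\bigr]y.
\end{equation}
Let $y_V(k,z;x)$ be the Jost solution, with $y_V\sim e^{-kx}$ as $x\to\infty$. It is defined for $\re k\ge0$ and $z\in\bbC$, and it is holomorphic in $(k,z)$ for $\re k>0$. For $V=0$ it is a Legendre function,
\begin{equation}\label{P.y0}
P^{-k}_{z-\frac12}(\cosh r)=\frac{e^{-kx_0}}{\Gamma(k+1)}\,y_0(k,z;x).
\end{equation}

In degree $l$ the kernel of $R_0(\nh+z)$ is $\Gamma(k+z+\frac12)P^{-k}_{z-1/2}(\cosh r_<)\mathbf Q^k_{z-1/2}(\cosh r_>)$, where $\mathbf Q$ is Olver's normalized Legendre function. By the reflection formulas for $P$ and $\mathbf Q$ (see \cite[\S5.3]{BC}), the kernel of $K(z)$ in degree $l$ is
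\begin{equation}\label{K.kernel}
c_k(z)\,P^{-k}_{z-\frac12}(\cosh r)\,P^{-k}_{z-\frac12}(\cosh r'),
\end{equation}
where
\begin{equation}\label{ck.def}
c_k(z):=\Gamma(k+z+\tfrac12)\Gamma(k-z+\tfrac12)\sin\pi z=\pm\pi\vartheta(z)\prod_{j=0}^{2k-1}(z-k+\tfrac12+j).
\end{equation}
Here $\vartheta(z):=1$ for even $n$ and $\vartheta(z):=\tan\pi z$ for odd $n$.

\section{Resonance counting criterion}\label{count.sec}

Let $Q:=\{\zeta:\re\zeta>0,\ \im\zeta\ne0\}$, a union of two open quadrants. We compare the functions
\[
u_a(\zeta):=a^{-n-1}\log\abs{\tau(a\zeta)},\qquad U(\zeta):=\abs\zeta^{n+1}h_{r_0}(\arg\zeta).
\]
Near any compact subset of $Q$, the function $u_a$ is subharmonic for large $a$, and $u_a\le U+o(1)$ by \eqref{tau.upper}.

\begin{prop}\label{criterion}
If $u_a\to U$ in $\Lloc(Q)$ as $a\to\infty$ through the powers of $2$, then \eqref{weyl} holds.
\end{prop}

\begin{proof}
Since $u_{ta}(\zeta)=t^{-n-1}u_a(t\zeta)$ and $U$ is homogeneous, the convergence holds as $a\to\infty$ through all real values.

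For integer $t$, \eqref{tau.upper} bounds $\log\abs\tau$ from above by $Ct^{n+1}$ on the right half of the circle $\abs z=t$, and \eqref{count} bounds its mean there from below by $-Ct^{n+1}$. As $\log\abs\tau$ is odd, the mean of $\abs{\log\abs\tau}$ over the circle is $O(t^{n+1})$. The Poisson-Jensen formula now represents $u_a$, on a disk of radius between $2$ and $3$, as the Poisson integral of an $L^1$ function plus the Green potential of a signed measure, both of uniformly bounded norm. Thus $u_a$ is bounded in $W^{1,3/2}(\{\abs\zeta<\frac32\})$, and it converges weakly in this space to the odd extension of $U$. The trace map to $L^1$ of the unit circle is compact. So \eqref{count} gives $\tN_V(a)\sim A_n(r_0)a^{n+1}$. This implies \eqref{weyl} because $N_V$ is monotone; see \cite[Lemma~1]{St}.
\end{proof}

We will verify the criterion using the standard compactness theorem for subharmonic functions \cite[Thm.~4.1.9]{Ho}.

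\begin{lemma}\label{hartogs}
Let $v_j$ be subharmonic and locally uniformly bounded above on a connected open set $\Omega\subset\bbR^N$.
\begin{enumerate}
\item Either $v_j\to-\infty$ locally uniformly, or a subsequence converges in $\Lloc$ to a subharmonic function.
\item If $v_j\to v$ in $\Lloc$ with $v$ subharmonic, and $\zeta_j\to\zeta\in\Omega$, then $\limsup v_j(\zeta_j)\le v(\zeta)$.
\item If $v_j\le o(1)$ locally uniformly, and $v_j(\zeta_j)\to0$ for some $\zeta_j$ in a compact subset of $\Omega$, then $v_j\to0$ in $\Lloc$.
\end{enumerate}
\end{lemma}

Part (3) follows from (1), (2) and the maximum principle. It is enough that $v_j$ be defined near any given compact subset of $\Omega$ for large $j$.

\section{Model asymptotics}\label{model.sec}

\subsection{A Riccati estimate}
Set $\lambda(x):=\sqrt{k^2+z^2\rho(x)}$, with the principal branch. We work under the condition
\begin{equation}\label{elliptic}
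\re\lambda(x)\ge c\bigl(\abs k+\abs z\rho(x)^{1/2}\bigr)\quad\text{for all }x\ge0.
\end{equation}
This holds with a uniform $c>0$ for real $k\ge0$ and $\abs{\arg z}\le\frac\pi2-\vep$. It also holds uniformly on the positive multiples of a compact subset of the open cone
\[
\calC:=\left\{(k,z)\in\bbC^2:\ \re k>0,\ \ k^2+tz^2\notin(-\infty,0]\text{ for }0\le t\le\rho(0)\right\}.
\]
The cone contains $(0,\infty)\times\{\re z>0\}$ and $\{\re k>0\}\times\{0\}$. It is connected, since it contains the segment from any of its points $(k,z)$ to $(k,0)$.

\begin{lemma}\label{riccati}
Fix $c>0$ and a bounded radial $V$. There are $k_1,C>0$ such that if $\re k>0$, $\abs k\ge k_1$ and \eqref{elliptic} holds, then $y_V$ has no zeros on $[0,\infty)$ and
\[
\abs{\frac{y_V'}{y_V}+\lambda}\le C\min\bigl(1,\brak z^2\rho\bigr)\le\tfrac12\re\lambda.
\]
\end{lemma}

\begin{proof}
The function $\eta:=-y_V'/y_V-\lambda$ is defined for large $x$ and tends to $0$ at infinity. It satisfies
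\[
\eta'=(2\lambda+\eta)\eta-J,\qquad J:=\lambda'+(V-\tfrac14)\rho.
\]
Since $\abs{\lambda'}\le C\abs z^2\rho/\abs\lambda$, condition \eqref{elliptic} gives $\abs J\le C\min(1,\brak z^2\rho)\re\lambda$ for $\abs k\ge1$. On any half-line $[x_1,\infty)$ where $\abs\eta\le\re\lambda$, we have
\[
\eta(x)=\int_x^\infty\exp\Bigl(-\int_x^t(2\lambda+\eta)\Bigr)J(t)\,dt.
\]
As $\rho$ is decreasing, this gives $\abs\eta\le C\min(1,\brak z^2\rho)$ there. If $ck_1\ge2C$, then this bound is at most $\frac12\re\lambda$, and by continuity it extends to all $x\ge0$.
\end{proof}

Integration over $[0,\infty)$ gives, for a branch of the logarithm holomorphic in $(k,z)$,
\begin{equation}\label{logy}
\log y_0(k,z;0)=\int_0^\infty(\lambda-k)\,dx+O\bigl(\log(2+\abs z)\bigr).
\end{equation}

\subsection{The exponent}
For $k\ge0$ and $\re z>0$ define
\begin{equation}\label{calH.def}
\calH(k,z):=\int_{-k}^k\log\abs{z+t}\,dt-2k(\log k-1+x_0)+2\re\int_0^\infty(\lambda-k)\,dx.
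\end{equation}
This function is continuous, homogeneous of degree one, and harmonic in $z$ off the interval $(0,k]$. For $k>0$ it equals $kH(z/k,r_0)$: both have $r_0$-derivative $2\re\lambda(0)/\sinh r_0$, and their difference tends to zero as $r_0\to0$. Differentiation gives $\del_k\calH=\log\abs{q}$, where
\begin{equation}\label{q.def}
q(k,z):=\frac{k^2-z^2}{k^2}\exp\left(-2x_0+2\int_0^\infty\Bigl(\frac k\lambda-1\Bigr)dx\right)
=\frac{k\cosh r_0-\lambda(0)}{k\cosh r_0+\lambda(0)}.
\end{equation}
To check the last equality, note that both sides have logarithmic $r_0$-derivative $2k/(\lambda(0)\sinh r_0)$, and both are asymptotic to $(k^2-z^2)r_0^2/(4k^2)$ as $r_0\to0$.

Thus $\abs q<1$, and $\calH(\cdot,z)$ decreases strictly from $2r_0\re z$ to $-\infty$. Its unique zero $k_*(z)>0$ is continuous and homogeneous of degree one in $z$. For $\sigma\ge0$ set
\[
U_\sigma(\zeta):=\frac2{\Gamma(n)}\int_0^\infty[\calH(\xi,\zeta)-\sigma]_+\,\xi^{n-1}\,d\xi.
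\]
The substitution $t=\abs\zeta/\xi$ shows that $U_0=U$.

From now on, $Z$ denotes a compact subset of $\{\re\zeta>0\}$, and $a$ is large. Constants may depend on $Z$ and $V$. By \eqref{q.def} there is an $L$ such that
\begin{equation}\label{tail}
\calH(k,z)\le-ck\quad\text{for }z\in aZ,\ k\ge La.
\end{equation}
Comparison with a Riemann sum therefore gives, for any fixed $M\in\bbR$,
\begin{equation}\label{riemann}
\sum_l\mu_n(l)\log\Bigl(1+(a+k)^Me^{\calH(k,a\zeta)-\sigma a}\Bigr)=a^{n+1}\bigl(U_\sigma(\zeta)+o(1)\bigr),
\end{equation}
uniformly for $\zeta\in Z$ and $\sigma\ge0$.

\subsection{Reduction to the sphere}
Define
\[
f_l(x):=\frac{y_0(k,z;x)}{y_0(k,z;0)},\qquad W_l(z):=c_k(z)\,P^{-k}_{z-\frac12}(\cosh r_0)^2.
\]

\begin{prop}\label{model.prop}
The following estimates hold uniformly for $z\in aZ$ and $l\ge0$.
\begin{enumerate}
\item We have $\abs{f_l(x)}\le Ce^{-ca\min(x,1)}$ for $x\ge0$, and
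\[
f_l(x)=\exp\Bigl(-\int_0^x\lambda+O(x+a^{-1})\Bigr)\quad\text{for }0\le x\le1.
\]
\item We have $\log\abs{W_l(z)/\vartheta(z)}\le\calH(k,z)+O(\log(a+k))$, with equality if $\dist(z,[0,k])\ge1$.
\item If $Z\subset Q$ and $k/a$ stays in a compact subset of $(0,\infty)$, then $W_{l+1}/W_l=q(k,z)+o(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $k\ge k_1$, part (1) follows from Lemma~\ref{riccati}. The logarithm of the modulus of the product in \eqref{ck.def} is a midpoint sum for the first integral in \eqref{calH.def}. If $\dist(z,[0,k])\ge1$, then the integrand has total variation $O(\log(a+k))$, which bounds the error. In general we obtain an upper bound on replacing $\log$ by $\log^+$, which changes the integral by $O(1)$. Together with \eqref{P.y0}, \eqref{logy} and Stirling's formula for $\Gamma(k+1)$, this proves (2) for $k\ge k_1$.

For the finitely many $k<k_1$ we use the classical formula \cite[\S12.12]{Ol},
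\[
P^{-k}_{z-\frac12}(\cosh r)=z^{-k}\Bigl(\frac r{\sinh r}\Bigr)^{\frac12}I_k(zr)\bigl(1+O(\abs z^{-1})\bigr),
\]
valid for $0<r\le r_0$ and $\abs{\arg z}\le\frac\pi2-\vep$. In this sector $\abs{I_k(w)}\le Ce^{\re w}$ and $I_k(w)=(2\pi w)^{-1/2}e^w(1+O(1/w))$. Parts (1) and (2) follow, since $\calH(k,z)=2r_0\re z+O(1)$ and $\int_0^x\lambda=z(r_0-r)+O(a^{-1})$ for $x\le1$.

For (3), we have
\[
\frac{W_{l+1}}{W_l}=\frac{(k+\frac12)^2-z^2}{(k+1)^2}\,e^{-2x_0}\,\frac{y_0(k+1,z;0)^2}{y_0(k,z;0)^2}.
\]
The error in \eqref{logy} is holomorphic and $O(\log a)$ on a disk of radius $ca$ about $k$. Its $k$-derivative is therefore $O(a^{-1}\log a)$, and (3) follows from \eqref{q.def}.
\end{proof}

If $Z\subset Q$, then $\abs\vartheta\to1$ on $aZ$ and (2) holds with equality for all $l$.

Let $f(x):=\sum f_l(x)\Pi_l$ and $W:=\sum W_l\Pi_l$. Define $F:L^2(S^n)\to L^2(\ball)$ and its transpose by
\[
(F\psi)(x):=f(x)\psi,\qquad F^ty:=\int_0^\infty f(x)y(x)\rho(x)\,dx.
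\]
Both have norm $O(a^{-1/2})$. By \eqref{K.kernel} we have $K=FWF^t$, and by \eqref{tail} the operator $W$ is of trace class away from the poles of $\vartheta$. So \eqref{tau.TK} becomes a determinant on $L^2(S^n)$,
\begin{equation}\label{tau.GW}
\tau=\det(1+GW),\qquad G:=F^tTF,\qquad \norm G=O(a^{-1}).
\end{equation}
The exponential growth of $\tau$ comes from $W$, and the potential enters only through $G$.

\section{Radial scattering determinant estimate}\label{radial.sec}

In this section $V$ satisfies the hypotheses of Theorem~\ref{radial.thm}. Then $G=\sum G_l\Pi_l$ for scalars $G_l$, and
\[
\tau=\prod_l\Lambda_k^{\mu_n(l)},\qquad\Lambda_k:=1+G_lW_l.
\]
We must show that $G_l$ is seldom exponentially small. We compare it with the difference of Weyl-Titchmarsh functions,
\begin{equation}\label{b.def}
b(k,z):=\frac{y_0'(0)}{y_0(0)}-\frac{y_V'(0)}{y_V(0)}=\int_0^\infty\frac{y_0(x)}{y_0(0)}\,\frac{y_V(x)}{y_V(0)}\,V\rho\,dx.
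\end{equation}
The second equality comes from integrating the derivative of the Wronskian.

\begin{lemma}\label{Gb.lemma}
If $z\in aZ$ and $k/a$ stays in a compact subset of $(0,\infty)$, then $\abs{G_l(z)}\asymp\abs{b(k,z)}$.
\end{lemma}

\begin{proof}
Let $Y\in\ran\Pi_l$ be a unit vector and set $\psi:=(1+\chi R_0(\nh+z)V)^{-1}FY$, so that $TFY=V\psi$. The function $\psi$ is square integrable and solves the perturbed equation in the ball. Hence $\psi=\gamma\,(y_V/y_V(0))\,Y$ for some $\gamma\in\bbC$, and $G_l=\gamma b$ by \eqref{b.def}. By \eqref{R0.est}, $\norm\psi\asymp\norm{FY}$. By Lemma~\ref{riccati}, the norms of $y_V/y_V(0)$ and $f_l$ in $L^2(\rho\,dx)$ are both comparable to $a^{-1/2}$. Thus $\abs\gamma\asymp1$.
\end{proof}

\subsection{Complex angular momentum}
The minimality of $r_0$ is used only in the next lemma. It is a form of the local Borg-Marchenko theorem of Simon \cite{Si}. Since $V$ may be complex, we include a proof, which follows Bennewitz \cite{Be}.

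\begin{lemma}\label{BM.lemma}
For $k_2$ large, $b(\cdot,\frac12)$ is bounded and holomorphic on $\{\re k\ge k_2\}$. There is no $\delta>0$ such that $b(k,\frac12)=O(e^{-2\delta\re k})$ on this half-plane.
\end{lemma}

\begin{proof}
At $z=\frac12$ equation \eqref{ode} reads $y''=(k^2+V\rho)y$, and $y_0=e^{-kx}$. The Volterra equation for the Jost solution gives $y_V=e^{-kx}(1+O(\abs k^{-1}))$, uniformly for $x\ge0$ and $\re k\ge1$. The first claim follows from \eqref{b.def}.

Suppose that the stated decay holds. Let $\varphi_0$ and $\varphi_1$ be the solutions with Cauchy data $(1,0)$ and $(0,1)$ at $x=0$. They are even entire functions of $k$ of exponential type, and $\abs{\varphi_1}\le Ce^{x\re k}/\abs k$ for $\re k\ge1$. Since $y_V/y_V(0)=\varphi_0-(k+b)\varphi_1$, we have
\[
\varphi_0\,\frac{\sinh kx}k-\varphi_1\cosh kx=\Bigl(\frac{y_V(x)}{y_V(0)}+b\varphi_1\Bigr)\frac{\sinh kx}k-\varphi_1e^{-kx}.
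\]
Fix $x\in(0,\delta]$. The right side is $O(\abs k^{-1})$ for $\re k\ge k_2$, and the left side is even, entire and of exponential type. By Phragm\'en-Lindel\"of in the strip $\abs{\re k}\le k_2$ and Liouville's theorem, it vanishes identically. For a large real $k$ we obtain $\varphi_0/\varphi_1=k\coth kx$ on $(0,\delta]$. Differentiating in $x$ gives $\varphi_1^2=k^{-2}\sinh^2kx$, so that $V=0$ almost everywhere for $0<x<\delta$. This contradicts the choice of $r_0$.
\end{proof}

\begin{prop}\label{b.prop}
As $a\to\infty$, the functions $v_a(\xi,\zeta):=a^{-1}\log\abs{b(a\xi,a\zeta)}$ tend to $0$ in $\Lloc(\calC)$.
\end{prop}

\begin{proof}
By Lemma~\ref{riccati}, near any compact subset of $\calC$ the function $v_a$ is plurisubharmonic and at most $C/a$ for large $a$.

We use the theorem of Ahlfors-Heins \cite{AH}: if $v\le0$ is subharmonic on $\{\re w>0\}$ and not identically $-\infty$, and $\alpha:=\sup v(w)/\re w$, then $v(ae^{i\theta})/a\to\alpha\cos\theta$ for almost every $\abs\theta<\frac\pi2$. Take $v(w)=\log\abs{b(k_2+w,\frac12)}-C$. Lemma~\ref{BM.lemma} shows that $v\not\equiv-\infty$ and $\alpha=0$. Hence, for some $\theta$,
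\[
v_a\Bigl(e^{i\theta}+\frac{k_2}a,\ \frac1{2a}\Bigr)\to0.
\]
These points converge to $(e^{i\theta},0)$, which lies in the open connected set $\calC$. Lemma~\ref{hartogs}(3) completes the proof.
\end{proof}

\subsection{Physical angular momenta}
We need to pass from convergence in $\Lloc$ to the discrete values $k=l+\frac{n-1}2$.

\begin{lemma}\label{sample.lemma}
Let $\Omega\subset\bbC$ be an open neighborhood of a compact interval $I$. Let $v_a=a^{-1}\log\abs{g_a}$ with $g_a$ holomorphic on $\Omega$, and suppose that $v_a\to0$ in $L^1(\Omega)$ along a sequence $a\to\infty$. Then for each $\delta>0$, the number of $l$ with $k/a\in I$ and $\abs{v_a(k/a)}>\delta$ is $o(a)$.
\end{lemma}

\begin{proof}
Choose an open set $\Omega'$ with $I\subset\Omega'\Subset\Omega$, and let $\xi_1,\dots,\xi_N$ be the zeros of $g_a$ in $\Omega'$. The Riesz measures of $v_a$ tend to zero as distributions, so $N=o(a)$. The function $v_a-a^{-1}\sum_j\log\abs{\,\cdot-\xi_j}$ is harmonic on $\Omega'$ and tends to zero in $L^1$, hence uniformly on $I$. Discard the at most $3N$ points $k/a$ that lie within $1/a$ of a zero. For each $j$, the sum of $\abs{\log\abs{k/a-\xi_j}}$ over the remaining points is $O(a)$. The sum of $\abs{v_a(k/a)}$ over these points is therefore $O(N)+o(a)=o(a)$.
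\end{proof}

The exceptional values of $k$ are controlled by a cruder bound.

\begin{lemma}\label{L2.lemma}
If $Z\subset Q$, then $a^{-1}\log\abs{\Lambda_k(a\,\cdot)}$ is bounded in $L^2(Z)$, uniformly in $l$ and in large $a$.
\end{lemma}

\begin{proof}
We treat the upper quadrant; the lower one is the same. On functions with a fixed spherical harmonic of degree $l$ as angular factor, $TK$ has rank at most one and trace $\Lambda_k-1$. So $\Lambda_k(a\,\cdot)$ is holomorphic up to the positive imaginary axis, and $\abs{\Lambda_k-1}\le C\norm K$. By \eqref{K.est}, the functions in question are subharmonic and locally uniformly bounded above.

Let $\varpi$ be the harmonic measure of the circular arc in the half-disk $\{\abs{\zeta-i}<\frac34,\ \re\zeta>0\}$. On this half-disk, \eqref{K.est} and the maximum principle give
\[
\log\abs{\Lambda_k(a\zeta)-1}\le Ca\varpi(\zeta)-\log a+C.
\]
Thus $p:=Ca\varpi+\log2-\log\abs{\Lambda_k(a\,\cdot)}$ is non-negative and superharmonic. Since $\varpi(i+a^{-1})=O(a^{-1})$, the same inequality shows that $p(i+a^{-1})=O(1)$. The Poisson kernel of the disk $\{\abs{\zeta-i-\frac14}<\frac14\}$ at the point $i+a^{-1}$ is at least $c/a$. The mean of $p$ over the boundary circle is therefore $O(a)$. In particular, $a^{-1}\log\abs{\Lambda_k(a\zeta)}\ge-C$ at some point of this circle with $\re\zeta\ge\frac14$. By Lemma~\ref{hartogs}(1) our family is bounded in $\Lloc$ of the quadrant. The Riesz decomposition then shows that it is bounded in $L^2_{\rm loc}$.
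\end{proof}

\begin{proof}[Proof of Theorem~\ref{radial.thm}]
Let $Z\subset Q$ be a closed disk, and set
\[
e_k(\zeta):=a^{-1}\log\abs{\Lambda_k(a\zeta)}-[\calH(k/a,\zeta)]_+.
\]
By \eqref{tail}, the factors of $\tau$ with $k>La$ are $1+O(e^{-ck})$. Hence, uniformly on $Z$,
\begin{equation}\label{ua.sum}
u_a-U=a^{-n}\sum_{k\le La}\mu_n(l)\,e_k+o(1).
\end{equation}
By Lemma~\ref{L2.lemma} the $e_k$ in this sum are bounded in $L^2(Z)$. So the terms with $k<\vep a$ contribute $O(\vep^n)+o(1)$ in $L^1(Z)$.

Let $I=[\vep,L]$, and choose a bounded complex neighborhood $\Omega$ of $I$ with $\overline\Omega\times Z\subset\calC$. By Proposition~\ref{b.prop}, any sequence $a\to\infty$ has a subsequence along which $v_a(\cdot,\zeta)\to0$ in $L^1(\Omega)$ for almost every $\zeta\in Z$. Fix such a $\zeta$ and $\delta>0$. By Lemmas~\ref{Gb.lemma} and \ref{sample.lemma} and Proposition~\ref{model.prop}(2), all but $o(a)$ of the values $k\in aI$ satisfy
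\[
\Bigl|a^{-1}\log\abs{(G_lW_l)(a\zeta)}-\calH(k/a,\zeta)\Bigr|\le\delta.
\]
If in addition $\abs{\calH(k/a,\zeta)}\ge2\delta$, then $\abs{e_k(\zeta)}\le\delta+o(1)$. Since $\calH(\cdot,\zeta)$ has a single zero and $\delta$ is arbitrary,
\[
a^{-1}\sum_{k\in aI}\min\bigl(1,\abs{e_k(\zeta)}\bigr)\to0.
\]
By dominated convergence the same holds after integration over $Z$. For $M\ge1$ we have $\abs{e_k}\le M\min(1,\abs{e_k})+\abs{e_k}^2/M$, so the $L^2$ bound gives $a^{-1}\sum_{k\in aI}\norm{e_k}_{L^1(Z)}\to0$. As the original sequence and $\vep$ were arbitrary, \eqref{ua.sum} shows that $u_a\to U$ in $L^1(Z)$. Now apply Proposition~\ref{criterion}.
\end{proof}

\section{Non-radial scattering determinant estimate}\label{nonradial.sec}

In this section $V$ satisfies the hypotheses of Theorem~\ref{nonradial.thm}, with $\kappa=e^\phi$. Let $\Sigma\subset\bbC$ be the compact set of averages of $\phi$ over great circles. If $\kappa$ is real and nowhere zero, then $\im\phi$ can be taken constant and $\Sigma$ lies in a line. So it suffices to prove the general statement.

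\subsection{The leading term}
Let $\lambda_l:=\sqrt{k^2+z^2\sinh^2r_0}$, and define
\[
D:=\sum_ld_l\Pi_l,\qquad d_l:=\frac{\Gamma(\beta+1)(\sinh r_0)^{2+\beta}}{(2\lambda_l)^{1+\beta}}.
\]

\begin{lemma}\label{G.lemma}
Uniformly for $z\in aZ$, we have $\norm{G-\kappa D}=o(a^{-1-\beta})$.
\end{lemma}

\begin{proof}
Since $\abs V\le C\min(x,1)^\beta$, Proposition~\ref{model.prop}(1) shows that $VF$ and $F^tV$ have norm $O(a^{-1/2-\beta})$. We have $T=V-VR_0\chi(1+VR_0\chi)^{-1}V$, so \eqref{R0.est} gives $G=F^tVF+O(a^{-2-2\beta})$. Next,
\[
a^{1+\beta}F^tVF=\int_0^af(t/a)\,\bigl[a^\beta(\rho V)(t/a,\cdot)\bigr]\,f(t/a)\,dt+O(e^{-ca}),
\]
and the integrand has norm at most $Ct^\beta e^{-ct}$.

Fix $t>0$. The expression in brackets tends uniformly to $(\sinh r_0)^{2+\beta}t^\beta\kappa$. Since $\abs{\lambda'}\le Ca$ for all $l$, we have $f(t/a)=E_t+o(1)$ in norm, where $E_t:=\sum e^{-t\lambda_l/a}\Pi_l$. Finally, $\norm{[E_t,\kappa]}\to0$. For a polynomial $\kappa$ this holds because $\Pi_l\kappa\Pi_{l'}=0$ when $\abs{l-l'}>\deg\kappa$, while $\abs{\lambda_{l+1}-\lambda_l}\le C$. For continuous $\kappa$ it follows by uniform approximation. Dominated convergence now gives
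\[
a^{1+\beta}F^tVF=(\sinh r_0)^{2+\beta}\kappa\int_0^\infty t^\beta E_t^2\,dt+o(1)=a^{1+\beta}\kappa D+o(1).\qedhere
\]
\end{proof}

Thus $1+GW$ is modeled on $1+\kappa DW$. The eigenvalues $w_l:=d_lW_l$ of $DW$ pass from exponentially large to exponentially small values as $l$ increases. Near the transition they are close to a geometric sequence, whose initial value we can prescribe.

\begin{lemma}\label{points.lemma}
Let $\zeta\in Q$, and set $\xi=k_*(\zeta)$, $q=q(\xi,\zeta)$ and $m=\lfloor a\xi\rfloor$. Suppose that $\gamma\ne0$ and $\gamma q^j\ne-1$ for all $j\in\bbZ$. Then there are points $\zeta_a\to\zeta$ such that, at $z=a\zeta_a$,
\[
\sup_{l\ge0}\abs{\frac{w_l}{1+w_l}-\frac{\gamma q^{l-m}}{1+\gamma q^{l-m}}}\to0\quad\text{as }a\to\infty.
\]
\end{lemma}

\begin{proof}
Note that $0<\abs q<1$. On a small disk about $\zeta$, take the branch of $a^{-1}\log w_m(a\,\cdot)$ whose imaginary part at $\zeta$ is $O(a^{-1})$. By Proposition~\ref{model.prop}(2), its real part tends uniformly to $\calH(\xi,\cdot)$, which is non-constant and vanishes at $\zeta$. So it converges locally uniformly to a non-constant holomorphic function that vanishes at $\zeta$. Hurwitz's theorem gives points $\zeta_a\to\zeta$ where it equals $a^{-1}\log\gamma$. There $w_m=\gamma$.

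By Proposition~\ref{model.prop}(3), $w_{m+j}\to\gamma q^j$ for each fixed $j$. Also, for small $\delta>0$, the ratio $\abs{w_{l+1}/w_l}$ is at most a constant less than $1$ when $\abs{l-m}\le\delta a$. By Proposition~\ref{model.prop}(2), $\abs{w_l}\ge e^{ca}$ for $l<m-\delta a$, and $\abs{w_l}\le e^{-ca}$ for $l>m+\delta a$. Together these prove the uniform convergence.
\end{proof}

\subsection{A $q$-difference operator on the sphere}

\begin{prop}\label{qdiff.prop}
Let $0<\abs q<1$ and $\gamma\ne0$, and suppose that
\begin{equation}\label{gamma.cond}
\gamma q^je^\alpha\ne-1\quad\text{for all }j\in\bbZ,\ \alpha\in\Sigma\cup\{0\}.
\end{equation}
Set $w:=\sum_l\gamma q^{l-m}\Pi_l$ and $p_m:=w(1+w)^{-1}$. Then $1-p_m+e^\phi p_m$ is invertible for large integers $m$, with uniformly bounded inverse.
\end{prop}

\begin{proof}
The operators $p_m$ are uniformly bounded, and $(1-p_m)^*\to0$ strongly as $m\to\infty$. For a bounded operator $Y$ write
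\[
A(Y):=1-p_m+Yp_m=(1+Yw)(1+w)^{-1}.
\]
Choose a polynomial $\psi$ with $\norm{\phi-\psi}_\infty\le\vep$. As a multiplication operator, $\psi$ is a finite sum of the operators
\[
\psi_j:=\sum_l\Pi_{l+j}\psi\Pi_l=\frac1{2\pi}\int_0^{2\pi}e^{-ijt}e^{it\calL}\psi e^{-it\calL}\,dt,
\]
where $\calL:=\sum l\,\Pi_l=\bigl(\Delta_{S^n}+\frac{(n-1)^2}4\bigr)^{1/2}-\frac{n-1}2$. By Egorov's theorem each $\psi_j$ is a classical pseudodifferential operator of order zero, and the principal symbol of $\psi_0$ is the average of $\psi$ over great circles; see \cite{We}. Recall that the principal symbol identifies the norm closure of the operators of order zero, modulo compact operators, with the commutative $C^*$-algebra $C(S^*S^n)$. This closure contains the continuous multipliers.

We first invert $A(e^{\psi_0})$. It preserves $\ran\Pi_{m+j}$, and acts there as
\[
(1+\gamma q^je^{\psi_0})/(1+\gamma q^j).
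\]
There is a $J$, independent of $\vep\le1$, such that the blocks with $\abs j>J$ have uniformly bounded inverses, since they are close to $1$ or to $e^{\psi_0}$. For $\abs j\le J$ and small $\vep$, condition \eqref{gamma.cond} bounds the modulus of the symbol of $1+\gamma q^je^{\psi_0}$ from below by some $c>0$ independent of $\vep$. This operator therefore has an inverse modulo compact operators of norm at most $2/c$. The restriction of a compact operator to $\ran\Pi_{m+j}$ tends to zero in norm as $m\to\infty$. It follows that
\[
\limsup_{m\to\infty}\norm{A(e^{\psi_0})^{-1}}\le C,
\]
with $C$ independent of $\vep$. Let $Y_0:=e^{\phi-\psi}e^{\psi_0}$. Then $A(Y_0)=A(e^{\psi_0})+O(\vep)$. We now fix $\vep$ so small that $A(Y_0)$ has a uniformly bounded inverse for large $m$.

Next we remove the terms $\psi_j$ with $j\ne0$. Set
\[
X:=\sum_{j\ne0}\frac{\psi_j}{1-q^j},\qquad X':=\sum_{j\ne0}\frac{q^j\psi_j}{1-q^j}.
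\]
Since $w\psi_j=q^j\psi_jw$, we have $we^{\pm X}=e^{\pm X'}w$. The mutually inverse operators
\[
\Xi^{\pm1}:=(1+w)e^{\pm X}(1+w)^{-1}=e^{\pm X}(1-p_m)+e^{\pm X'}p_m
\]
are thus uniformly bounded, and
\[
e^{-X}A(e^\phi)\,\Xi=A(Y),\qquad Y:=e^{-X}e^\phi e^{X'}.
\]
Because $X-X'=\psi-\psi_0$, the invertible operators $Y$ and $Y_0$ have the same symbol. So $YY_0^{-1}-1$ is compact, and it does not depend on $m$. Hence
\[
A(Y)=YY_0^{-1}A(Y_0)-(YY_0^{-1}-1)(1-p_m)=YY_0^{-1}A(Y_0)+o(1)
\]
in norm. Therefore $A(Y)$, and with it $A(e^\phi)$, has a uniformly bounded inverse for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonradial.thm}]
Fix $\zeta\in Q$, with $q$ and $m$ as in Lemma~\ref{points.lemma}. The values of $\gamma$ excluded by \eqref{gamma.cond} form a countable union of nowhere dense sets, so we can choose $\gamma\ne0$ satisfying \eqref{gamma.cond}. We work at the points $z=a\zeta_a$ given by the lemma. There $p:=DW(1+DW)^{-1}$ satisfies $\norm{p-p_m}\to0$. In particular $p$ and $1-p$ are bounded, so $\abs{1+w_l}\ge c(1+\abs{w_l})$ for all $l$. We factor
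\[
1+GW=A\,(1+DW),\qquad A:=1-p+\kappa p+(G-\kappa D)D^{-1}p.
\]
We have $\abs{d_l}\asymp(a+k)^{-1-\beta}$, and $\abs{W_l}\le e^{-ck}$ for $k\ge La$. With $\norm\cdot_1$ denoting the trace norm, this gives
\[
\norm p_1=O(a^n),\qquad\norm{D^{-1}p}=O(a^{1+\beta}),\qquad\norm{D^{-1}p}_1=O(a^{n+1+\beta}).
\]
Lemma~\ref{G.lemma} and Proposition~\ref{qdiff.prop} now show that $\norm{A^{-1}}=O(1)$ and $\norm{A-1}_1=O(a^n)$. Thus
\[
\abs{\det A}^{-1}\le\exp\norm{A^{-1}-1}_1\le e^{Ca^n}.
\]
By \eqref{tau.GW}, Proposition~\ref{model.prop}(2) and \eqref{riemann},
\[
\log\abs{\tau(a\zeta_a)}\ge\sum_l\mu_n(l)\log(1+\abs{w_l})-O(a^n)=a^{n+1}\bigl(U(\zeta)+o(1)\bigr).
\]

By Lemma~\ref{hartogs}, applied in each quadrant, every sequence $a\to\infty$ has a subsequence along which $u_a$ converges in $\Lloc(Q)$ to a subharmonic function $u\ge U$. We also have $u\le U$ by \eqref{tau.upper}. So $u_a\to U$, and Proposition~\ref{criterion} applies.
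\end{proof}

\section{Distribution of resonances for generic coupling constants}\label{coupling.sec}

In this section $V$ satisfies the hypotheses of Theorem~\ref{coupling.thm}, and $\tau_g$ is the determinant associated to $gV$. For $z\in aZ$ and $\abs g\le a^{1/2}$, \eqref{R0.est} and \eqref{tau.GW} give
\[
\tau_g=\det(1+gG_gW),\qquad G_g:=F^t(1+gVR_0\chi)^{-1}VF.
\]
For large $a$ the operator $G_g$ is holomorphic in $(g,z)$, with $\norm{G_g}\le1$ and $\norm{G_g-G_0}\le\abs g$. Weyl's inequality gives $\abs{\tau_g}\le\prod_l(1+\abs{gW_l})^{\mu_n(l)}$. By \eqref{riemann}, uniformly for $\zeta\in Z$, $\sigma\ge0$ and $\abs g\le a^{1/2}$,
\begin{equation}\label{ug.upper}
u_a(g,\zeta):=a^{-n-1}\log\abs{\tau_g(a\zeta)}\le U_\sigma(\zeta)+o(1)\quad\text{if }\abs{g\vartheta(a\zeta)}\le ae^{-\sigma a}.
\end{equation}

\subsection{A lower bound on the real axis}
Fix $\xi_1>0$, and choose a real $\zeta_0>\xi_1$ with $k_*(\zeta_0)>\xi_1$. Set $\sigma_1:=\calH(\xi_1,\zeta_0)>0$. Choose real $\zeta_a\to\zeta_0$ with $a\zeta_a\in\bbZ+\frac14$, so that $\vartheta(a\zeta_a)=1$.

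\begin{lemma}\label{real.lemma}
As $a\to\infty$, we have $u_a(ie^{-\sigma_1a},\zeta_a)\to U_{\sigma_1}(\zeta_0)$.
\end{lemma}

\begin{proof}
At $z=a\zeta_a$ the numbers $f_l(x)$ and $W_l$ are real. Let $\Pi:=\sum_{k\le La}\Pi_l$, with $L$ so large that $\norm{W(1-\Pi)}_1\le e^{-a}$. We claim that for each $\vep>0$ and all large $a$,
\begin{equation}\label{accretive}
\re\brak{G_0\psi,\psi}=\int\re V\,\abs{f(x)\psi}^2\rho\,dx\,d\omega\ge e^{-\vep a}\norm\psi^2\quad\text{for }\psi\in\ran\Pi.
\end{equation}

We need a Remez inequality on the sphere. If $p$ is a polynomial of degree at most $N$, and $E\subset S^n$ has measure at most a small number $\delta$, then
\begin{equation}\label{remez}
\norm p_\infty^2\le\delta^{-1}\exp(CN\delta^{1/n})\norm p^2_{L^2(S^n\setminus E)}.
\end{equation}
Indeed, $\abs p^2\le\delta^{-1}\norm p^2_{L^2(S^n\setminus E)}$ outside a set of measure at most $2\delta$. By integration in polar coordinates, some great circle through a maximum point of $\abs p$ meets this set in length $O(\delta^{1/n})$. On that circle apply to $\abs p^2$ the trigonometric Remez inequality \cite[Thm.~5.1.2]{BE}: a real trigonometric polynomial of degree $N$ that is bounded by $1$ in modulus outside a set of length $t\le\frac\pi2$ is bounded by $e^{4Nt}$ everywhere.

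By the hypothesis on $V$, for small $\delta$ there are $c_\delta>0$ and a set of $x\in(0,\delta)$ of positive measure for which $\re V(x,\cdot)\ge c_\delta$ outside a set of measure at most $\delta$. For these $x$, Proposition~\ref{model.prop}(1) gives $\norm{f(x)\psi}\ge ce^{-C\delta a}\norm\psi$. By \eqref{remez}, they contribute at least $c'_\delta\exp(-C\delta^{1/n}a)\norm\psi^2$ to the integral in \eqref{accretive}. The rest of the shell contributes a non-negative amount, and $\{r\le r_1\}$ contributes $O(e^{-ca})\norm\psi^2$. Taking $\delta$ small proves \eqref{accretive}.

Now let $g=ie^{-\sigma_1a}$ and $\vep<\min(1,\sigma_1)$. The operator $w:=gW\Pi$ is skew-adjoint. For any $\psi$, the vector $\varphi=(1+G_gw)\psi$ therefore satisfies
\[
\re\brak{\varphi,w\psi}=\re\brak{G_gw\psi,w\psi}\ge\tfrac12e^{-\vep a}\norm{w\psi}^2.
\]
Thus $\norm{w\psi}\le2e^{\vep a}\norm\varphi$, and also $\norm\psi\le\norm\varphi+\norm{w\psi}$. It follows that $A:=(1+G_gw)(1+w)^{-1}$ satisfies $\norm{A^{-1}}\le5e^{\vep a}$. As $A-1$ has rank $O(a^n)$, we obtain $\log\abs{\det A}\ge-C\vep a^{n+1}$ for large $a$, with $C$ independent of $\vep$. The operator $(1+gG_gW)(1+w)^{-1}$ differs from $A$ by at most $e^{-a}$ in trace norm. Hence
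\[
\log\abs{\tau_g}\ge\log\abs{\det(1+w)}-C\vep a^{n+1}\ge\sum_{k\le a\xi_1}\mu_n(l)\log\abs{gW_l}-C\vep a^{n+1}.
\]
Since $\xi_1<\zeta_0$, Proposition~\ref{model.prop}(2) shows that the sum is $a^{n+1}(U_{\sigma_1}(\zeta_0)+o(1))$. This proves the lower bound, and the upper bound is \eqref{ug.upper}.
\end{proof}

\subsection{Continuation to complex energies}

\begin{prop}\label{ug.prop}
As $a\to\infty$, we have $u_a(g,\zeta)\to U(\zeta)$ in $\Lloc(\bbC\times Q)$.
\end{prop}

\begin{proof}
The upper bound $U$ is not harmonic, so the maximum principle does not apply directly to $u_a-U$. We apply it instead to a single Taylor coefficient of $\tau_g(z)=\sum_Nt_N(z)g^N$. Cauchy's estimate on the circle $\abs{g\vartheta}=e^{-\sigma a}$ and \eqref{ug.upper} give, uniformly in $N$,
\begin{equation}\label{tN.upper}
a^{-n-1}\log\abs{(t_N\vartheta^{-N})(a\zeta)}\le\sigma\frac N{a^n}+U_\sigma(\zeta)+o(1)\quad\text{if }\abs{\vartheta(a\zeta)}\ge e^{-\sigma a}.
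\end{equation}
At $z=a\zeta_a$ and $g=ie^{-\sigma_1a}$, choose $N=N(a)$ with $\abs{t_Ng^N}\ge2^{-N-1}\abs{\tau_g}$. By Lemma~\ref{real.lemma} and \eqref{tN.upper} with $\sigma=0$, the ratio $N/a^n$ is bounded. Hence
\begin{equation}\label{tN.lower}
a^{-n-1}\log\abs{t_N(a\zeta_a)}\ge\sigma_1\frac N{a^n}+U_{\sigma_1}(\zeta_0)-o(1).
\end{equation}
If $\nu$ is a limit point of $N/a^n$, comparison with \eqref{tN.upper} shows that $\sigma\nu+U_\sigma(\zeta_0)$ is minimal at $\sigma=\sigma_1$. Differentiating in $\sigma$, we find that $N/a^n\to\nu=2\xi_1^n/n!$.

Let $\Omega:=\{\re\zeta>0:\ k_*(\zeta)>\xi_1\}\setminus(0,\xi_1]$. This open set contains $\zeta_0$ and meets each quadrant in a connected set, so it is connected. The function
\[
I(\zeta):=\frac2{\Gamma(n)}\int_0^{\xi_1}\calH(\xi,\zeta)\,\xi^{n-1}\,d\xi
\]
is harmonic on $\Omega$, and it equals $\sigma\nu+U_\sigma(\zeta)$ for $\sigma=\calH(\xi_1,\zeta)$. Put
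\[
v_a(\zeta):=a^{-n-1}\log\abs{(t_N\vartheta^{-N})(a\zeta)}-I(\zeta).
\]
By \eqref{tN.upper}, $v_a\le o(1)$ locally uniformly in $\Omega$ at the points where $\abs{\vartheta(a\zeta)}\ge e^{-a\calH(\xi_1,\zeta)}$. In particular the singularities at the poles of $\vartheta$ are removable, and $v_a$ is subharmonic away from the zeros of $\vartheta(a\,\cdot)$. By \eqref{tN.lower}, $v_a(\zeta_a)\to0$. We claim that
\begin{equation}\label{va.claim}
v_a\to0\quad\text{in }\Lloc(\Omega\cap Q).
\end{equation}
For even $n$ this follows from Lemma~\ref{hartogs}(3).

For odd $n$ we must avoid the zeros of $\vartheta$. Fix $\delta<\sigma_1/(48\pi)$ so small that the disk $\{\abs{\zeta-\zeta_0}\le2\delta\}$ lies in $\Omega$, with $\calH(\xi_1,\cdot)\ge\sigma_1/2$ on it. Suppose that \eqref{va.claim} fails, say in the upper quadrant. By Lemma~\ref{hartogs}(3), there is an $\vep>0$ such that, along a sequence, $v_a\le-\vep$ on the top quarter of the circle $\abs{\zeta-\zeta_a}=\delta$. Let $\ell_a(\zeta):=a^{-1}\log\abs{\sin\pi a\zeta}$, so that $\ell_a\le\pi\abs{\im\zeta}$. On the disk define
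\[
\tilde v_a:=\max\Bigl\{\max(v_a/\vep,-1)+\frac{12}{\sigma_1}\ell_a,\ -2\Bigr\}\quad\text{where }\ell_a>-\frac{\sigma_1}3,
\]
and $\tilde v_a:=-2$ elsewhere. Where $\ell_a>-\sigma_1/3$ we have $\abs\vartheta\ge e^{-a\sigma_1/2}$, and so $v_a\le o(1)$. Consequently $\tilde v_a=-2$ wherever $\ell_a<-\sigma_1/4$, and $\tilde v_a$ is subharmonic on the whole disk. We have $\tilde v_a(\zeta_a)\to0$, while the mean of $\tilde v_a$ over the circle is at most $12\pi\delta/\sigma_1-\frac14+o(1)$. This contradicts the mean value inequality, and \eqref{va.claim} follows.

Cauchy's estimate gives $\max_{\abs g=1}\abs{\tau_g}\ge\abs{t_N}$. By \eqref{va.claim}, for each $\zeta\in\Omega\cap Q$ there are thus $\zeta_a'\to\zeta$ and $g_a$ with $\abs{g_a}=1$ such that $\liminf u_a(g_a,\zeta_a')\ge I(\zeta)$. By Lemma~\ref{hartogs}(1), every sequence $a\to\infty$ has a subsequence along which $u_a$ converges in $\Lloc(\bbC\times Q)$ to a plurisubharmonic function $u$. By \eqref{ug.upper}, $u(g,\zeta)\le U(\zeta)$. A subharmonic function on $\bbC$ that is bounded above is constant, so $u$ does not depend on $g$. Lemma~\ref{hartogs}(2) then gives $u(\zeta)\ge I(\zeta)$ whenever $\xi_1<k_*(\zeta)$. Since $\xi_1$ was arbitrary, we may let $\xi_1\uparrow k_*(\zeta)$ to conclude that $u=U$.
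\end{proof}

\subsection{The exceptional set}

\begin{proof}[Proof of Theorem~\ref{coupling.thm}]
Fix a closed disk $Z\subset Q$, a radius $M\ge1$ and an exponent $\alpha>0$. Let $dm$ denote area measure. By \eqref{ug.upper} there are $\vep_a\to0$ such that
\[
\Psi_a(g):=\int_Z\bigl(u_a(g,\zeta)-U(\zeta)\bigr)\,dm(\zeta)-\vep_a
\]
is subharmonic and non-positive for $\abs g<a^{1/2}$. By Proposition~\ref{ug.prop}, $\Psi_a\to0$ in $\Lloc(\bbC)$. Choose $g_a$ with $\abs{g_a}\le1$ and $\Psi_a(g_a)\to0$.

Let $\nu_a$ be the Riesz measure of $\Psi_a$ restricted to $\{\abs g<2M\}$, and let $m_a$ be its mass. On this set the Green function of $\{\abs g<a^{1/2}\}$ with pole $g_a$ is at least $\frac14\log a$. The Riesz representation at $g_a$ therefore gives $m_a=o(1/\log a)$. The difference between $\Psi_a$ and the logarithmic potential of $\nu_a$ is harmonic for $\abs g<2M$ and tends to zero in $L^1$. So, uniformly for $\abs g\le M$,
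\[
\Psi_a(g)=\int\log\abs{g-g'}\,d\nu_a(g')+o(1).
\]

We now use Cartan's covering argument. Let $E_a$ be the set of $g$ such that, for some $t>0$, the disk of radius $t$ about $g$ has $\nu_a$-measure greater than $m_a(at)^\alpha$. By the Vitali covering lemma, $E_a$ is covered by disks whose radii satisfy $\sum t_i^\alpha\le(5/a)^\alpha$. For $g\notin E_a$,
\[
\int\log\abs{g-g'}\,d\nu_a(g')\ge-m_a\log a-\int_0^{1/a}m_a(at)^\alpha\,\frac{dt}t=-o(1).
\]
The set of $g$ that lie in infinitely many $E_{2^j}$ has $\alpha$-dimensional Hausdorff measure zero. For every other $g$ with $\abs g\le M$ we have $\Psi_{2^j}(g)\to0$. Together with \eqref{ug.upper}, this gives $u_{2^j}(g,\cdot)\to U$ in $L^1(Z)$.

Taking countably many $Z$ and $M$ and applying Proposition~\ref{criterion}, we find that the set of $g$ for which the Weyl law fails has $\alpha$-dimensional measure zero. Since $\alpha>0$ was arbitrary, this set has Hausdorff dimension zero.
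\end{proof}

\appendix
\section{The Euclidean case}\label{euclid.sec}

Let $d=n+1\ge3$ be odd. For a bounded potential supported in the ball of radius $r_0$ in $\bbR^d$, let $N_V(t)$ count the poles of $(\Delta+V+z^2)^{-1}$ with $\abs z\le t$. Let $C_d$ be the constant in the sharp upper bound $\tN_V(a)\le C_d(r_0a)^d+O(a^{d-1}\log a)$ of \cite{St,DV}.

\begin{theorem}
Theorems~\ref{radial.thm}, \ref{nonradial.thm} and \ref{coupling.thm} hold in $\bbR^d$, with $A_n(r_0)$ replaced by $C_dr_0^d$.
\end{theorem}

\begin{proof}
The facts in \S2.1 hold for the Euclidean scattering determinant, with $A_n^{(0)}=0$. See \cite[Ch.~3]{DZ}, and \cite[Prop.~3.2 and Thm.~3.3]{DV} for \eqref{count} and \eqref{tau.upper}. The kernel of $K(z)$ is a constant multiple of $z^{d-2}\int_{S^n}e^{z\omega\cdot(y-y')}d\omega$, which gives the first bound in \eqref{K.est}.

In \S2.2 take $r=r_0e^{-x}$, $x_0=-\log(r_0/2)$ and $\rho=r^2$, and omit the term $-\frac14$ from \eqref{ode}. Formulas \eqref{P.y0} and \eqref{K.kernel} then hold with $z^{-k}I_k(zr)$ in place of the Legendre function, $c_k(z)=\pi\sin(\pi k)z^{2k}$ and $\vartheta=1$. Accordingly the first integral in \eqref{calH.def} becomes $2k\log\abs z$, and the factor $k^2-z^2$ in \eqref{q.def} becomes $-z^2$. This gives
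\[
q=\frac{k-\lambda(0)}{k+\lambda(0)},\qquad\calH(k,z)=2\re\lambda(0)+k\log\abs q,\qquad\lambda(0)=\sqrt{k^2+z^2r_0^2},
\]
and $U_0$ is the indicator function of \cite{St,DV}. Again $\del_k\calH=\log\abs q<0$, and \eqref{tail} holds. The proofs of Lemma~\ref{riccati} and Proposition~\ref{model.prop} apply as before, with no midpoint sum needed. Sections~\ref{count.sec} and \ref{radial.sec}--\ref{coupling.sec} use only these results. The only changes there are that $z=\frac12$ is replaced by $z=0$ in Lemma~\ref{BM.lemma} and Proposition~\ref{b.prop}, and $\sinh r_0$ is replaced by $r_0$ in \S\ref{nonradial.sec}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} L.~Ahlfors and M.~Heins, \emph{Questions of regularity connected with the Phragm\'en-Lindel\"of principle}, Ann. of Math. \textbf{50} (1949), 341--346.

\bibitem{Au} A.~Autin, \emph{Isoresonant complex-valued potentials and symmetries}, Canad. J. Math. \textbf{63} (2011), 721--754.

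\bibitem{Be} C.~Bennewitz, \emph{A proof of the local Borg-Marchenko theorem}, Comm. Math. Phys. \textbf{218} (2001), 131--132.

\bibitem{B} D.~Borthwick, \emph{Sharp upper bounds on resonances for perturbations of hyperbolic space}, Asymptot. Anal. \textbf{69} (2010), 45--85.

\bibitem{BC} D.~Borthwick and C.~Crompton, \emph{Resonance asymptotics for Schr\"odinger operators on hyperbolic space}, J. Spectr. Theory \textbf{4} (2014), 515--567; arXiv:1303.6660.

\bibitem{BW} D.~Borthwick and Y.~Wang, \emph{Existence of resonances for Schr\"odinger operators on hyperbolic space}, Anal. PDE \textbf{17} (2024), 2077--2108.

\bibitem{BE} P.~Borwein and T.~Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}, Springer, 1995.

\bibitem{C05} T.~Christiansen, \emph{Several complex variables and the distribution of resonances in potential scattering}, Comm. Math. Phys. \textbf{259} (2005), 711--728.

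\bibitem{C06} T.~Christiansen, \emph{Schr\"odinger operators with complex-valued potentials and no resonances}, Duke Math. J. \textbf{133} (2006), 313--323.

\bibitem{C12} T.~Christiansen, \emph{Schr\"odinger operators and the distribution of resonances in sectors}, Anal. PDE \textbf{5} (2012), 961--982.

\bibitem{Cu} T.~Cunningham, \emph{Schr\"odinger operators with generic potentials achieve maximal resonance density}, preprint, 2026, arXiv:2606.09358.

\bibitem{DaN} T.~Daud\'e and F.~Nicoleau, \emph{Local inverse scattering at a fixed energy for radial Schr\"odinger operators and localization of the Regge poles}, Ann. Henri Poincar\'e \textbf{17} (2016), 2849--2904.

\bibitem{DN} T.-C.~Dinh and V.-A.~Nguy\^en, \emph{Distribution of scattering resonances for generic Schr\"odinger operators}, arXiv:1709.06375.

\bibitem{DV} T.-C.~Dinh and D.-V.~Vu, \emph{Asymptotic number of scattering resonances for generic Schr\"odinger operators}, Comm. Math. Phys. \textbf{326} (2014), 185--208.

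\bibitem{DZ} S.~Dyatlov and M.~Zworski, \emph{Mathematical Theory of Scattering Resonances}, Amer. Math. Soc., 2019.

\bibitem{Gu} C.~Guillarmou, \emph{Absence of resonance near the critical line on asymptotically hyperbolic spaces}, Asymptot. Anal. \textbf{42} (2005), 105--121.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{Ol} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{Re} T.~Regge, \emph{Introduction to complex orbital momenta}, Nuovo Cimento \textbf{14} (1959), 951--976.

\bibitem{Si} B.~Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. \textbf{150} (1999), 1029--1057.

\bibitem{Sj} J.~Sj\"ostrand, \emph{Weyl law for semi-classical resonances with randomly perturbed potentials}, M\'em. Soc. Math. Fr. \textbf{136} (2014).

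\bibitem{St} P.~Stefanov, \emph{Sharp upper bounds on the number of the scattering poles}, J. Funct. Anal. \textbf{231} (2006), 111--142.

\bibitem{We} A.~Weinstein, \emph{Asymptotics of eigenvalue clusters for the Laplacian plus a potential}, Duke Math. J. \textbf{44} (1977), 883--892.

\bibitem{Z87} M.~Zworski, \emph{Distribution of poles for scattering on the real line}, J. Funct. Anal. \textbf{73} (1987), 277--296.

\bibitem{Z89} M.~Zworski, \emph{Sharp polynomial bounds on the number of scattering poles of radial potentials}, J. Funct. Anal. \textbf{82} (1989), 370--403.

\end{thebibliography}

\end{document}
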